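\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A polynomial bound in the slow-fast case]{A polynomial bound for zeros of pseudo-Abelian integrals on slow-fast Darboux systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

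\begin{document}

\begin{abstract}
We bound the number of zeros of pseudo-Abelian integrals of slow-fast Darboux systems by a polynomial in the degrees. The bound holds uniformly in the singular parameter and in the real exponents, near any commensurable exponents of the fast system.
\end{abstract}

\maketitle

\section{Introduction and main result}

Zeros of pseudo-Abelian integrals detect, to first order, the limit cycles born in a perturbation of a Darboux integrable system. Their number is locally bounded near generic systems \cite{N,BM} and near several degenerate ones \cite{BMN0,Br}. Bobie\'nski, Marde\v{s}i\'c and Novikov \cite{BMN} proved local boundedness for slow-fast systems; see \cite{BG,Hu} for the related cyclicity problems. The preprint \cite{OAI} bounds the number of limit cycles of all polynomial fields of a given degree, and hence the number of sign changes of these integrals. These are existence theorems, and they give no rate of growth in the degree.

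For Abelian integrals a doubly exponential bound was found in \cite{BNY}, and a polynomial one recently by Dong, Liu and Sun \cite{DLS}. Our purpose is to obtain a polynomial bound in the situation of \cite{BMN}.

Let $P_0,\dots,P_k\in\R[x,y]$ be nonconstant, let $a_1,\dots,a_k>0$, and put
\[
Q=\prod_{i=0}^kP_i,\qquad H_0=\prod_{i=1}^kP_i^{a_i},\qquad H_\ep=H_0P_0^{\ep},\qquad \omega_\ep=Q\,\frac{dH_\ep}{H_\ep}.
\]
The system $\omega_\ep=0$ has slow curve $P_0=0$, and $H_0$ is a first integral of its fast motion. We keep the geometric assumptions of \cite{BMN}.
\begin{enumerate}
\item[(A1)] $D$ is the closure of a bounded component of $\{Q\ne0\}\subset\R^2$ on which all $P_i$ are positive. At each point of $\partial D$, the differentials of the $P_i$ vanishing there are linearly independent.
\item[(A2)] $H_0$ has no critical points in $D\cap\{H_0>0\}$.
\item[(A3)] In $D\cap\{H_0>0\}$ the slow curve is tangent to a level curve of $H_0$ at exactly one point $p_0$, the \emph{turning point}, and the tangency is quadratic.
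\end{enumerate}
These conditions are open. They imply that $p_0$ is the maximum point of $H_0$ on $D$. For small $\ep>0$ the interior of $D$ consists of one center, at a level $t_\ep$, and of ovals $\gamma_\ep(t)\subset\{H_\ep=t\}$. The perturbation of $\omega_\ep$ by a real polynomial one-form $\eta$ leads to the integral
\begin{equation}\label{eq:I}
I=\int_{\gamma_\ep(t)}\frac{\eta}{Q},\qquad 0<t<t_\ep .
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $P_0,\dots,P_k$ and positive integers $a_1^*,\dots,a_k^*$ satisfy {\rm(A1)--(A3)}, and let $N\ge\deg P_0+\sum a_i^*\deg P_i$. Then there is $\ep_0>0$ such that for all $0<\ep<\ep_0$, all real exponents with $|a-a^*|<\ep_0$, and all forms $\eta$ of degree at most $N$, the integral \eqref{eq:I} either vanishes identically or has at most $N^c$ zeros in $(0,t_\ep)$, counted with multiplicity.

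Suppose moreover that the coefficient vector of $P_0,\dots,P_k$ lies outside a certain proper algebraic subset, which depends only on $a^*$ and on the degrees. Then the same bound holds, with a common $\ep_0$, for all sufficiently close coefficient vectors.
\end{theorem}

\begin{example}
Raising $H_\ep$ to a power reduces any commensurable exponents to integers. For $k=1$ there is therefore no restriction on the exponent. This case includes $H_\ep=(1-y)(y-p(x))^\ep$, where the polynomial $p$ has a single, nondegenerate critical point on a compact interval which is a component of $\{p\le1\}$. The model example of \cite{BMN} is $p=x^2$.
\end{example}

\begin{remark}
The theorem does not follow from the bounds for Abelian integrals. For $a=a^*$ and $\ep=1/q$, the integral \eqref{eq:I} is Abelian, but for a Hamiltonian of degree greater than $q$. On the other hand, we do not obtain a bound independent of the size of the integers $a_i^*$; see Section~\ref{sec:end}.
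\end{remark}

As in \cite{BMN}, the proof replaces $I$, away from the turning point, by an integral $J$ over a figure eight cycle (Section~\ref{sec:var}). Near the turning point we use an exact normal form and count zeros of explicit model functions (Section~\ref{sec:turn}). Everything then depends on the first nonzero Taylor coefficient of $J$ along an arc in the parameter space. This coefficient is a combination of iterated integrals, but its order is not known in advance, so bounds in terms of the order, such as \cite{BN}, do not suffice.

The main step is to show that the complexity of this coefficient is polynomial in $N$, whatever its order (Section~\ref{sec:lead}). For this we compare $J$ with a period twisted by a power $u$ of $H_\ep/\prod P_i^{a_i^*}$, in which $u$ has to be replaced by a derivation. The zeros of the coefficient are counted by an adaptation of the method of \cite{DLS}, proved in Section~\ref{sec:zeros}.

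The letter $C$ and the exponents $O(1)$ denote absolute constants. The letter $B$, and the constants in other $O$-symbols, may depend on the data. Zeros are counted with multiplicity.

\section{The $\ep$-variation and the polycycle}\label{sec:var}

Put $H_*=\prod P_i^{a_i^*}$ and $h=\log t$. Let $\lambda$ be the vector formed by $\ep$, $a$, the coefficients of $\eta$ and, for the second part of the theorem, the coefficients of the $P_i$. It varies near a point $\lambda^*$ with $\ep=0$, $a=a^*$. We call $\lambda$ \emph{positive} if it is real and $\ep>0$. Dividing all first integrals by a constant, we assume that $H_*(p_0)=1$ at $\lambda^*$.

For $h<0$ the set $D\cap\{H_*=e^h\}$ is an arc with both ends on the slow curve. The figure eight cycle $\delta_*(h)$ lies on the complex level curve. It follows this arc back and forth, and turns around its two ends in opposite directions. All the functions $\log P_i$ are single-valued along it. We take $\arg P_0=\pm\pi$ on its two strands, and the real branches of the other logarithms. Hence $\delta_*(h)$ can be moved to the leaf $\log H_\ep=h$. The integral $J(h,\lambda)$ of $\eta/Q$ over the resulting cycle is holomorphic near $(-\infty,0)\times\{\lambda^*\}$.

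We use the variation formula of \cite[Section 2]{BMN}. For fixed $h_1>0$ and positive $\lambda$ near $\lambda^*$, the function $I$ continues analytically to $\Re h\le-h_1$, $|\Im h|\le\pi\ep$, and with a suitable orientation
\[
I(h+\ii\pi\ep)-I(h-\ii\pi\ep)=J(h).
\]
It is convenient to work with
\begin{equation}\label{eq:FK}
F=-\ep(1+\ep\partial_h)I,\qquad K=-\frac1{2\pi\ii}(1+\ep\partial_h)J .
\end{equation}
By Rolle's theorem applied to $e^{h/\ep}I$, the function $I$ has at most one zero more than $F$. Since $I$ vanishes at the center, $F\equiv0$ only if $I\equiv0$. For positive $\lambda$ and real $h\le -h_1$,
\begin{equation}\label{eq:var}
K(h)=\frac{F(h+\ii\pi\ep)-F(h-\ii\pi\ep)}{2\pi\ii\ep}=\frac{\Im F(h+\ii\pi\ep)}{\pi\ep}.
\end{equation}

For an integer $L\ge0$ put
\[
\cL=\prod_{i=1}^k\ \prod_{j=-1}^{La_i^*}\Big(\partial_h-\frac j{a_i}\Big).
\]
The order of this operator is at most $(L+2)N$.

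\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item Given $h_1>0$, there are $\kappa>0$ and a complex neighborhood of $\lambda^*$ in which $J$ is holomorphic and $|\cL J|\le Be^{(L+\kappa)\Re h}$ for $\Re h<-h_1$, $|\Im h|<\kappa$.
\item For each positive $\lambda$ near $\lambda^*$, the function $I$ is holomorphic and $O(e^{2|h|/\ep})$ for $|\Im h|<2\pi\ep$, $\Re h\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only large negative $\Re h$ matters. As in \cite{N,BM}, cut the cycle by transversals into pieces of two kinds.

A piece of the first kind lies over a compact path in a complex curve $P_i=0$, away from the other curves. Since $\eta/Q$ has simple poles, it contributes $X^{-1}A(X,\lambda)$, where $X=e^{h/a_i}$ and $A$ is holomorphic near $X=0$. Here $a_0=\ep$.

A piece of the second kind passes a corner. Choose coordinates there with $H_\ep=e^{h_0}x^ay^b$, with transversals $x=1$, $y=1$, and with $xy\,\eta/Q$ holomorphic for $|x|,|y|\le2$. The piece contributes
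\[
\sum_{i,j\ge-1}A_{ij}\,\ell_{ij}(h-h_0),\qquad \ell_{ij}(h)=h\int_0^1e^{h(\vartheta i/a+(1-\vartheta)j/b)}\,d\vartheta,
\]
where $|A_{ij}|\le B2^{-i-j}$. These two formulas give (2).

For the figure eight cycle only the curves with $i\ge1$ occur, because its two turns lie over fixed circles in the separatrices. So the formulas hold uniformly for complex $\lambda$. We have $(\partial_h-j/b)\ell_{ij}=e^{ih/a}$ and $(\partial_h-i/a)\ell_{ij}=e^{jh/b}$. Thus $\cL$ leaves only exponents $j/a_i$ with $j\ge La_i^*+1$ and their convex combinations, with factors of polynomial growth in the indices. This gives (1).
\end{proof}

We shall twice use \emph{Petrov's estimate}, as in \cite{RY,BMN}. Suppose that $\phi$ is holomorphic near a segment in the boundary of a domain, and that $\Im\phi$ has $Z$ isolated zeros on it. Then the increment of $\arg\phi$ along the segment is at most $\pi(Z+1)$. Zeros of $\phi$ on the segment are bypassed from inside the domain, which only lowers the increment.

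\section{The turning point}\label{sec:turn}

\begin{lemma}\label{lem:nf}
Near $p_0$ there are coordinates $(v,w)$, real analytic in the point and in $\lambda$, such that $P_0/w$ is a positive unit and
\[
\log H_\ep=h_0(\lambda)-v^2-w+\ep\log w ,
\]
where $h_0$ is analytic and $h_0(\lambda^*)=0$.
\end{lemma}

\begin{proof}
The Morse lemma with parameter $z=P_0$ gives $\log H_0=\mathrm{const}-v^2-z\varphi(z)$. Here $\varphi(0)>0$, since $p_0$ is a maximum point on $D$ and $dH_0(p_0)\ne0$. We can take $w=ze^{\psi(z)}$, provided that
\[
e^{\psi}-\ep\,\frac{\psi(z)-\psi(0)}{z}=\varphi .
\]
For $\ep=0$ the solution is $\log\varphi$. Now apply the implicit function theorem in the space of bounded holomorphic functions on a small disc.
\end{proof}

In these coordinates $\xi=\log t_\ep-h$ equals $v^2+w-\ep-\ep\log(w/\ep)$. Put $G(s)=\Gamma(s+1)s^{-s}e^s$, and let $E_i(z)$, $i\ge0$, be the function with Laplace transform $G(s)s^{-i-3/2}$. Thus $E_{i+1}=\int_0^zE_i$.

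Let $I_{ij}(\xi)$ be the integral of $v^{2i}w^{j-2}dv\,dw$ over the interior of the oval of level $\xi$, and let $F_{ij}=\ep(\ep\partial_\xi-1)I_{ij}$. Put $\sigma=\ep s$. The Laplace transform of $I_{ij}$ is
\[
s^{-1}\cdot\Gamma(i+\tfrac12)s^{-i-1/2}\cdot e^\sigma\sigma^{-\sigma}\Gamma(\sigma+j-1)s^{1-j}.
\]
Hence that of $F_{ij}$ is
\begin{equation}\label{eq:mono}
\Gamma(i+\tfrac12)\,G(\ep s)\,s^{-i-3/2}\prod_{l=-1}^{j-2}\Big(\ep+\frac ls\Big).
\end{equation}
In particular $\sqrt\pi E_0=F_{00}$ for $\ep=1$. So $E_0$ is holomorphic at $0$, as integrals over cycles vanishing at a Morse point are. By Stirling's formula $E_0(0)=\sqrt{2\pi}$, and $|G(s)|\le C(1+|s|)^{1/2}$ for $|\arg s|\le7\pi/8$. Also $G(0)=1$. Laplace inversion along a Hankel contour with rays $\arg s=\pm7\pi/8$ continues $E_i$ to $|\arg z|\le\pi/3$. It follows that on $S=\{|\arg(z+\kappa_0)|<\pi/4\}$, with a small absolute $\kappa_0>0$,
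\begin{equation}\label{eq:E}
|E_i(z)|\le C(1+|z|)^{1/2}\frac{|z|^i}{i!},\qquad E_i(z)\sim\frac{z^{i+1/2}}{\Gamma(i+3/2)}\quad(z\to\infty).
\end{equation}

\begin{proposition}\label{pr:series}
There are functions $c_i(\lambda)$, holomorphic in a common neighborhood of $\lambda^*$ and bounded there by $B^{i+1}i!$, such that for positive $\lambda$ and for $\xi\ge0$ in a fixed neighborhood of $0$,
\begin{equation}\label{eq:series}
F=\sum_{i\ge0}c_i(\lambda)\,\ep^{i+1/2}E_i(\xi/\ep).
\end{equation}
\end{proposition}

\begin{proof}
By Stokes' formula, $I$ is the integral of $d(\eta/Q)=w^{-2}A(v,w,\lambda)\,dv\wedge dw$ over the interior of the oval, with $A$ holomorphic. Odd powers of $v$ contribute nothing, so $F=\sum A_{ij}F_{ij}$ with $|A_{ij}|\le B^{i+j+1}$. The coefficient of $s^{-r}$ in the product in \eqref{eq:mono} has modulus at most
\[
\binom jr j^r|\ep|^{j-r}\le(2e)^j\,r!\,|\ep|^{j-r}.
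\]
Collecting equal powers of $s$ gives the $c_i$ and their bounds. By \eqref{eq:E} the rearranged series converges absolutely for small $\xi$.
\end{proof}

\begin{lemma}\label{lem:model}
A nontrivial real combination $f=\sum_{i=0}^nc_iE_i$ has at most $C(n+1)^4$ zeros on $[0,\infty)$.
\end{lemma}

\begin{proof}
On real polynomials $p$ of degree at most $n$, consider the quadratic form
\[
p(\partial_z)^2E_0'(z)=\frac1{2\pi\ii}\int e^{sz}G(s)s^{-1/2}p(s)^2\,ds .
\]
Take as contour the two banks of $[-1/3,0]$ and the rays $-1/3+re^{\pm3\pi\ii/4}$, $r\ge0$. Let $\|p\|$ be the sum of the moduli of the coefficients. The banks give
\[
\frac1\pi\int_0^{1/3}\Gamma(1-x)\,x^{x-1/2}e^{-x}\cos(\pi x)\,e^{-xz}p(-x)^2dx\ \ge\ C^{-n-1}e^{-z/6}\|p\|^2 .
\]
The inequality follows by expanding $p(-x)$ in Legendre polynomials on $[0,1/6]$. The rays give at most $Ce^{-z/3}\|p\|^2$ when $z\ge4(n+1)$. So the form is positive definite for $z\ge X=C(n+1)$. Its leading principal minors are the Wronskians of $E_0',\dots,E_0^{(j)}$, $j\le n+1$. As none of them vanishes, $f^{(n+1)}$ has at most $n$ zeros on $[X,\infty)$, and $f$ has at most $2n+1$.

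Now let $\max|c_i|=1$. Solving the triangular system $f^{(r)}(0)=\sum_{i\le r}c_iE_0^{(r-i)}(0)$, $r\le n$, and using Cauchy's estimates, we find $z_0$ with $|z_0|\le\kappa_0/2$ and $|f(z_0)|\ge(Cn+C)^{-2n-2}$. The function $f/(1+z)^{n+1}$ is bounded by $C^{n+1}$ on $S$. The Green function of $S$ with pole $z_0$ is at least $(CX^2)^{-1}$ on $[0,X]$. By Jensen's inequality, $f$ has at most $CX^2(n+1)^2$ zeros there.
\end{proof}

\begin{proposition}\label{pr:inner}
Consider a sequence of real series \eqref{eq:series} with $\ep\to0^+$, $|c_i|\le B^{i+1}i!$, and $c_n$ bounded away from zero for some fixed $n$. Then there is $\xi_0>0$ such that, along a subsequence, their sums have at most $C(n+1)^4$ zeros in $[0,\xi_0]$.
\end{proposition}

\begin{proof}
Put $m(r)=\max_{i\le n}|c_i|r^i$. By \eqref{eq:E}, for small $\xi\in\ep S$ the terms with $i>n$ sum to $O\big((\ep+|\xi|)^{1/2}|\xi|\,m(|\xi|)\big)$.

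Let $p(\xi)=\sum_{i\le n}c_i\xi^i/\Gamma(i+3/2)$, with roots $\xi_j$. Outside the discs $|\xi-\xi_j|<|\xi_j|/(20n+20)$ we have $|p(\xi)|\ge\kappa\,m(|\xi|)$, where $\kappa>0$ depends only on $n$. Choose $X$ large and $\xi_0$ small. By \eqref{eq:E},
\[
|\xi^{-1/2}F-p|<\kappa\,m(|\xi|)\quad\text{for } X\ep/2\le|\xi|\le2\xi_0,\ |\arg\xi|<\pi/4 .
\]
Each component of the union of the discs which meets $[X\ep,\xi_0]$ lies in this region. By Rouch\'e's theorem, $F$ has at most $n$ zeros in $[X\ep,\xi_0]$.

Along a subsequence, $\ep^{-1/2}m(\ep)^{-1}F$, as a function of $z=\xi/\ep$, converges locally uniformly in $S$ to a nontrivial combination of $E_0,\dots,E_n$. Lemma~\ref{lem:model} and Hurwitz's theorem bound the number of zeros in $[0,X\ep]$.
\end{proof}

\section{Zeros of functions with geometric monodromy}\label{sec:zeros}

Let $\Sigma\supset\{0,1,\infty\}$ be a finite subset of the Riemann sphere, with complement $U$. Let $X_t$, $t\in U$, be a topologically locally trivial family of curves, obtained by removing finitely many points from a holomorphic family $\overline X_t$ of compact, possibly disconnected, Riemann surfaces.

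Call a multivalued holomorphic function $f$ on $U$ \emph{admissible} if
\begin{itemize}
\item it has moderate growth in sectors at the points of $\Sigma$;
\item its branches span a finite-dimensional space $V$;
\item every composition factor of the monodromy representation $V$ occurs in $H_1(X_t,\C)$.
\end{itemize}
We call $\dim V$ the \emph{dimension} of $f$. By the monodromy theorem, in a local coordinate $z$ at a point of $\Sigma$ each branch expands in terms $z^\alpha\log^jz$ with real $\alpha$. The \emph{pole order} of $f$ there is the least $g\ge0$ such that $\alpha\ge-g$ for all terms of all branches. Admissible germs form a vector space, stable under $t\partial_t$ and under multiplication by $t$.

\begin{proposition}\label{pr:zeros}
Let $f\ne0$ be admissible, with pole orders at most $g$. Suppose that its dimension, $|\Sigma|$ and $\dim H_1(X_t,\C)$ are at most $R$.
\begin{enumerate}
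\item If a branch of $f$ is $O(|t-q|^L)$ along a ray ending at a finite $q\in\Sigma$, then $L\le CR^2(g+R)$.
\item If a branch is real analytic on a real interval, which may contain points of $\Sigma$, then it has at most $CR^8(g+R)$ zeros there.
\end{enumerate}
\end{proposition}

The use of Hodge norms of Wronskian vectors, and of short circles in wide annuli, is due to Dong, Liu and Sun \cite{DLS}, who treat periods of polynomial forms. Here we also need nonsplit extensions of the homology.

\begin{proof}
\emph{Step 1: a metric.} Let $\varrho|dt|$ be the hyperbolic metric of $U$. Give the flat bundle $H^1(\overline X_t,\C)$ its Hodge metric. Flat sections satisfy $|d\log\|e\||\le C\varrho|dt|$, and the curvature has norm at most $C\varrho^2$. Indeed, a real symplectic change of basis makes the period matrix $\ii\cdot\mathrm{Id}$ at a given point. The Schwarz lemma bounds its derivative there by $C\varrho$ in operator norm. The derivative of the metric is linear, and the curvature is quadratic, in this derivative and its conjugate.

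This local system is semisimple \cite[4.2.6]{De}, and the kernel of $H_1(X_t)\to H_1(\overline X_t)$ has finite monodromy. Fix a composition series of $V^*$. Its associated graded system therefore embeds in an orthogonal sum of copies of $H^1(\overline X_t,\C)$ and of unitary local systems. We give it the induced metric.

\emph{Step 2: potentials.} Let $r=\dim V$. Evaluation at $t$ is a holomorphic section $Y$ of the flat bundle $V^*$, and $Y_j=Y\wedge Y'\wedge\dots\wedge Y^{(j-1)}\not\equiv0$ for $j\le r$. Give weight $i$ to the $i$th factor of the increasing composition series. This filters $\Lambda^jV^*$. Let $\overline Y_j$ be the nonzero graded component of $Y_j$ of highest weight. It is a global holomorphic section.

By Step 1, $\psi_j=\log\|\overline Y_j\|+Cj\log\varrho$ is subharmonic on $U$. Near each puncture it is at most $\beta\log(1/|z|)$, where $\beta=CR(g+R)$. Hence
\begin{equation}\label{eq:pot}
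\psi_j+\beta\sum_{q\in\Sigma\setminus\{\infty\}}\log|t-q|
\end{equation}
extends subharmonically to $\C$. Up to a constant, it is the logarithmic potential of a positive measure of mass at most $R\beta$.

Under the hypothesis of (1), all exponents of the given branch at $q$ are at least $L$. Include this branch in a basis of $V$. The Wronskian of the basis shows that the measure for $j=r$ has an atom of mass at least $L-C\beta$ at $q$. This proves (1).

\emph{Step 3: discs.} Let $\Delta$ be a disc with $2\Delta\subset U$. For every $\zeta\in\C$, the maximum of $\log|t-\zeta|$ on $\Delta$ exceeds its mean on $\frac12\Delta$ by at most $C$. The functions $\log\varrho$ and $\log|t-q|$ oscillate by at most $C$ on $\Delta$. By \eqref{eq:pot} there is $t_0\in\frac12\Delta$ with
\begin{equation}\label{eq:doubling}
\sum_{j\le r}\log\frac{\max_\Delta\|\overline Y_j\|}{\|\overline Y_j(t_0)\|}\le Cb,\qquad b=R^3(g+R).
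\end{equation}
By Step 1 this remains true when the metric is frozen at $t_0$.

Split the composition series over $\Delta$ by flat subspaces, declare them orthogonal, and multiply the norm on the $i$th one by $T^i$. As $T\to\infty$, the norm of $Y_j$, divided by a power of $T$, tends uniformly to that of $\overline Y_j$. Orthonormalize $Y(t_0),Y'(t_0),\dots$, and let $f_1,\dots,f_r$ be the dual basis of $V$. The Wronskians $W_j=W(f_1,\dots,f_j)$ satisfy $|W_j|\le\|Y_j\|$, with equality at $t_0$. So for large $T$, inequality \eqref{eq:doubling} holds with $W_j$ in place of $\overline Y_j$.

Let $\TV$ denote the total variation of the argument along a circular arc in $\frac14\Delta$ which avoids zeros and poles. The inequalities of Jensen and Borel--Carath\'eodory give $\sum\TV(W_j)\le Cb$. We also have the complex Rolle inequality $\TV(\phi)\le\TV(\phi')+C$; see \cite{KY}. For nonzero $\phi\in V$ put $\phi_j=W(f_1,\dots,f_j,\phi)/W_j$, with $W_0=1$. Then $\phi_0=\phi$, $\phi_r=0$, and
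\[
(\phi_{j-1}W_{j-1}/W_j)'=\phi_jW_{j-1}/W_j .
\]
Induction from the last nonzero $\phi_j$ gives $\TV(\phi)\le Cb$. In particular $\phi$ has at most $Cb$ zeros in $\frac18\Delta$.

\emph{Step 4: annuli.} Let $q\in\R$ and $\ell=CR^3$. Suppose that $U$ contains the annulus $e^{-\ell}r_1<|t-q|<e^{\ell}r_2$, where $r_1<r_2$. The circle $|t-q|=r_1$ has hyperbolic length at most $C/\ell$. So the eigenvalues of its monodromy on $H^1(\overline X_t,\mathbb Z)$ have modulus at most $e^{C/\ell}$. A nonzero algebraic integer of degree at most $R$ is either a root of unity or has a conjugate of modulus at least $1+1/(CR^3)$, by \cite{BlM}. Thus, if the constant in $\ell$ is large, all eigenvalues of the monodromy $\mathcal M$ on $V$ have the form $e^{2\pi\ii\alpha}$ with $\alpha$ real.

Let $\phi\in V$ be real on $q+[r_1,r_2]$. By reflection, $\Im\big(e^{-\ii\pi\alpha}\phi(q+re^{\ii\pi})\big)$ is the restriction to the opposite segment of a multiple of $(\mathcal M-e^{2\pi\ii\alpha})\phi$. Apply the argument principle in the slit annulus, with Step 3 on the circles and Petrov's estimate on the slit. It shows that $\phi$ has at most $Cb$ more isolated zeros on its segment than the new function has on the opposite one. After at most $R$ such steps we reach the zero function. Hence $\phi$ has at most $CRb$ zeros on the segment. The same holds for $q-[r_1,r_2]$ and, by exhaustion, for $r_1=0$ or $r_2=\infty$.

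\emph{Step 5: covering the interval.} Assign to each real $t$ the nearest number $q$ among the real parts of the finite points of $\Sigma$. The open disc of radius $|t-q|$ about $t$ lies in $U$. Fix $q$. The points assigned to $q$ with $e^{-\ell}\le|t-q|/|q'-q|\le e^{\ell}$ for some finite $q'\in\Sigma\setminus\{q\}$ are covered by $CR\ell$ discs $\frac18\Delta$. The other points $t\neq q$ lie in at most $R$ annuli as in Step 4. The multiplicity at $q$ itself is bounded by (1) or by Step 3. Summation over $q$ gives (2).
\end{proof}

\section{Leading coefficients of the figure eight integral}\label{sec:lead}

\subsection{The family of curves}
Choose linear coordinates in which $Q$ contains the monomial $y^{\deg Q}$. Let $r(x,t)$ be the resultant of $H_*-t$ and $Q\,\partial_yH_*$ with respect to $y$. It is not identically zero. Let $r_0$ be its squarefree part. Let $\Sigma$ consist of $0$, $\infty$, and the zeros of the leading coefficient and of the discriminant of $r_0$ with respect to $x$. For $t\notin\Sigma$ put
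\[
X_t=\{H_*=t,\ r(x,t)\ne0\}.
\]
This is an unramified cover of a line with distinct, holomorphically moving punctures. So it is a family of the kind considered in Section~\ref{sec:zeros}. Both $|\Sigma|$ and $\dim H_1(X_t,\C)$ are at most $N^{O(1)}$.

When the coefficients of the $P_i$ vary, we make this construction with indeterminate coefficients. Outside a proper algebraic subset of the coefficient space, the coordinates remain suitable, and the points of $\Sigma$ move holomorphically without colliding. This is the subset excluded in Theorem~\ref{main}. Admissibility always refers to the family at $\lambda^*$, with $1$ added to $\Sigma$.

Fix a germ of a holomorphic arc $\lambda(\tau)$ with $\lambda(0)=\lambda^*$. For a nonzero power series in $\tau$, let $\lc$ denote its first nonzero coefficient. The aim of this section is the following statement.

\begin{proposition}\label{pr:lead}
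If $\partial_hJ(h,\lambda(\tau))\not\equiv0$, then $f=\lc\partial_hJ(h,\lambda(\tau))$ is an admissible function of $t=e^h$. Its dimension and its pole orders are at most $N^{O(1)}$.
\end{proposition}

\subsection{The twisted period}
Write $\log H_\ep=\log H_*+\chi$, where
\[
\chi=\ep\log P_0+\sum_{i\ge1}(a_i-a_i^*)\log P_i=O(\tau).
\]
Put $\Omega=d(\eta/Q)$ and introduce, with a new variable $u$,
\[
\Psi=\int_{\delta_*(h)}e^{u\chi}\,\frac{\Omega}{d\log H_*}\ \in\ \cO[u][[\tau]].
\]
Here $\cO$ is the space of analytic functions of $h<0$. From now on $s$ denotes the operator $-\partial_h=-t\partial_t$, so that $ts=(s+1)t$. Define $\ev:\cO[u]\to\cO$ by $\ev\sum u^n\phi_n=\sum s^n\phi_n$, and extend it termwise to series in $\tau$. Then
\begin{equation}\label{eq:ev}
\partial_hJ=\ev\Psi .
\end{equation}
Indeed, $2\pi\ii\,\partial_hJ$ is the integral of $\Omega/(\log H_*+\chi-h)$ over a Leray tube around $\delta_*$, and it suffices to expand this in powers of $\chi$.

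Let $\cR=\C\{\tau\}[u]$. Let $\cN_{i,j}$ be the $\cR$-module with generators $s^{j'}t^{i'}\Psi$, where $0\le i'\le i$ and $0\le j'\le j$.

\begin{lemma}\label{lem:adm}
There is $R=N^{O(1)}$ with the following properties.
\begin{enumerate}
\item The coefficient of each monomial $\tau^eu^n$ in $\Psi$ is admissible, with pole orders at most $R$ at $0$ and $\infty$.
\item Let $0\ne\Theta\in\cN_{i,j}$ and $u_0\in\C$. Then $(\lc\Theta)|_{u=u_0}$ has dimension at most $R$. Its pole orders are at most $R+i$ at $0,\infty$, and at most $R+j$ at the other points of $\Sigma$. The same holds for the coefficient of the highest power of $u$ in $\lc\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u=u_0$. The curve $X_t$ retracts onto a graph. Its $1$-cycles with coefficients in $\C\{\tau\}$, twisted by $e^{u_0\chi}$, form a free module $\mathbb H$. This module is saturated in the module of chains, so $\mathbb H/\tau\mathbb H$ embeds in $H_1(X_t,\C)$. Integration is $\C\{\tau\}$-linear and commutes with the monodromy. The coefficient of $\tau^e$ in a period depends only on the class of the cycle in $\mathbb H/\tau^{e+1}\mathbb H$. All composition factors of this quotient occur in $H_1(X_t,\C)$.

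Let $\mathbb E\subset\mathbb H$ be the submodule generated by the monodromy orbit of $\delta_*$. The coefficients of $\Theta$ preceding $\lc\Theta$ still vanish when $\delta_*$ is replaced by any cycle of $\mathbb E$. So the span of the branches of $\lc\Theta$ is a quotient of $\mathbb E/\tau\mathbb E$. Since $\C\{\tau\}$ is a principal ideal domain, its dimension is at most $\rank\mathbb H\le N^{O(1)}$.

Next we estimate the growth, first for a fixed small $\tau$. Let $t$ tend to a point of $\Sigma$ within a sector, and let $z$ be the local coordinate. Call a quantity \emph{moderate} if it is $O(|z|^{-N^{O(1)}})$. The roots of $r_0(\cdot,t)$ are moderate. So is the inverse of their least mutual distance, as the discriminant shows. Surround the roots by circles whose radius is a third of this distance, or $1$ if that is smaller. Join them by the parts of the segments between the roots which lie outside the circles.

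On the preimage of this graph in $X_t$, the functions $x$, $y$ and $1/r$ are moderate. Up to a constant, $r$ is the product of the values of $Q\,\partial_yH_*$ over the sheets. Hence $1/P_i$ and $1/\partial_yH_*$ are moderate as well. By semialgebraic triviality, the sector splits into finitely many cells over which these graphs form trivial families. On each cell a flat cycle is a fixed combination of edges, and the arguments of the $P_i$ on the edges are bounded. The exponents of the $P_i$ in $e^{u_0\chi}$ have modulus at most $1$ for small $\tau$. Thus all periods are moderate.

This estimate is uniform in $\tau$, if $z$ is centered at the moving point of $\Sigma$. Indeed, the vector of periods over a basis of $\mathbb H$ equals $z^{A(\tau)}Z(z,\tau)$. Here $A$ is holomorphic, its eigenvalues have real parts in $(-1,1)$, and $Z$ is single-valued. The Laurent coefficients of $Z$ of index below $-N^{O(1)}$ vanish for each $\tau$, and hence identically.

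Cauchy's estimates in $z$ and $\tau$ now give moderate growth for all coefficients, and give the stated pole orders. We use here that $0$ and $\infty$ do not move, and that recentering $z$ does not change the first nonzero coefficient.

Coefficients of powers of $u$ are linear combinations of values at finitely many $u_0$. This proves (1). For the highest coefficient in (2), only the dimension remains to be checked. That coefficient is a limit of rescaled values as $u_0\to\infty$, and linear dependence of any $R+1$ branches persists in the limit.
\end{proof}

\subsection{Expansion at the turning point}
Apply Lemma~\ref{lem:nf} to $H_*$. In its coordinates, $\zeta=\log H_*(p_0)-h$ equals $v^2+w$ on the level curve, and $s=\partial_\zeta$. We have $e^{u\chi}=w^{\sigma}e^{u\chi_1(v,w)}$, where $\sigma=u\ep$ and $\chi_1$ is holomorphic. The substitution $v=\sqrt\zeta\,v'$ turns $\delta_*$ into a fixed figure eight around $\pm1$. So $\zeta^{3/2-\sigma}\Psi$ is holomorphic in $(\zeta,\tau)$ near the origin.

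Up to sign, the integral of $v^{2p}w^{\sigma+q-2}dv$ over $\delta_*$ is
\[
2\ii\sin(\pi\sigma)\,\frac{\Gamma(p+\frac12)\Gamma(\sigma+q-1)}{\Gamma(\sigma+p+q-\frac12)}\,\zeta^{\sigma+p+q-3/2}.
\]
The coefficient of $v^{2p}w^q$ in the product of $e^{u(\chi_1-\chi_1(0))}$ with a holomorphic function independent of $u$ has degree at most $2p+q$ in $u$. The ratio $\Gamma(\sigma+q-1)/\Gamma(\sigma-1)$ has degree at most $q$. Therefore every $\Theta\in\cN_{i,j}$ has an expansion
\begin{equation}\label{eq:exp}
\Theta=\Upsilon\sum_{n\ge-j}b_n\,\frac{\zeta^{\sigma+n-3/2}}{\Gamma(\sigma+n-\frac12)},\qquad b_n\in\cR,
\end{equation}
and $\deg_ub_n\le2(n+j)$ for the generators. The common factor
\[
\Upsilon=2\ii\sin(\pi\sigma)\Gamma(\sigma-1)e^{u\chi_1(0)}
\]
is a nonzero constant at $\tau=0$. If $\tau^e$ is the highest power dividing all $b_n$, and $\bar b_n=(\tau^{-e}b_n)|_{\tau=0}$, then
\[
\lc\Theta=\mathrm{const}\cdot\sum_n\bar b_n(u)\,\frac{(-h)^{n-3/2}}{\Gamma(n-\frac12)}.
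\]

Apply Proposition~\ref{pr:zeros}(1) at $t=1$ to the highest coefficient of $\lc\Theta$ in $u$, using Lemma~\ref{lem:adm}. We obtain $R_1=N^{O(1)}$ with the following property:
\begin{equation}\label{eq:init}
\text{for some } n\le R_1(i+j+1),\quad \bar b_n\ne0\ \text{ and }\ \deg_u\bar b_n=\deg_u\lc\Theta .
\end{equation}
We call the $b_n$ in this range the \emph{initial coefficients}. There are at most $2R_1(i+j+1)$ of them, and by \eqref{eq:init} they determine $\Theta$.

\begin{lemma}\label{lem:rank}
Let $r=\rank_{\cR}\cN_{i,j}$.
\begin{enumerate}
\item There are $\Theta_1,\dots,\Theta_r\in\cN_{i,j}$ whose leading coefficients are independent over $\C[u]$. These leading coefficients, and the coefficients expressing the $\Theta_l$ through the generators, have degree at most $(N(i+j+1))^{O(1)}$ in $u$.
\item If $\rho'$ is the rank of $\lc\Theta_1,\dots,\lc\Theta_r$ over $\C[u,s]$, then $r\le\rho'j+R_2(i+1)$, where $R_2=N^{O(1)}$.
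\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $r$ independent generators and the matrix of their initial coefficients. Choose an $r\times r$ submatrix whose determinant has the least order in $\tau$, and apply its adjugate to the generators. Up to sign, the nonzero initial coefficients of the new elements are $r\times r$ minors. In the chosen columns they form the chosen determinant times the identity matrix. Now (1) follows from \eqref{eq:init}.

(2) Let $\cB$ be the $\C(u)$-span of the $\lc\Theta_l$. Up to a factor in $\C(u)$, each nonzero element of $\cB$ is the leading coefficient of an element of $\cN_{i,j}$. Let $\cB_m$ consist of the elements whose pole orders on $\Sigma\setminus\{0,\infty\}$ are at most $R+m$ for generic $u$. By Lemma~\ref{lem:adm}, $\cB_j=\cB$.

By Proposition~\ref{pr:zeros}(1), the first nonzero $\bar b_n$ of a nonzero element of $\cB_0$ has $-R\le n\le N^{O(1)}(i+1)$. Hence $\dim\cB_0\le R_2(i+1)$.

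It remains to show that $\dim\cB_m/\cB_{m-1}\le\rho'$ for $m\ge1$. Take elements of $\cB_m$ independent modulo $\cB_{m-1}$, and suppose they satisfy a relation of degree $d$ in $s$. It expresses $s^d\phi$, for some $\phi\in\cB_m\setminus\cB_{m-1}$, through lower derivatives of elements of $\cB_m$. Their pole orders on $\Sigma\setminus\{0,\infty\}$ are at most $R+m+d-1$. But at these points $s$ raises a positive pole order by exactly one, so $s^d\phi$ has a larger pole order somewhere. This contradiction shows that the elements are independent over $\C[u,s]$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:lead}}
The difficulty is that $\ev$ may annihilate $\lc\Psi$ and many further coefficients. We construct a basis of $\bigcup\cN_{i,j}$ over the fraction field of $\cR[s]$ on which no such cancellation occurs, and express $\Psi$ in it.

\emph{The rank.} If $\Psi,t\Psi,\dots,t^{\rho-1}\Psi$ are independent over $\cR[s]$, then
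\[
\rho(j+1)=\rank\cN_{\rho-1,j}\le2R_1(\rho+j)
\]
for all $j$, so $\rho\le2R_1$. Take the largest such $\rho$. It is positive, by \eqref{eq:exp} and because $\Psi\ne0$. Multiply a relation among $\Psi,\dots,t^\rho\Psi$ by powers of $t$ and use $ts=(s+1)t$. We find that $\bigcup\cN_{i,j}$ has rank $\rho$ over $\cR[s]$.

Elements with independent leading coefficients are independent. So $\rho'\le\rho$ in Lemma~\ref{lem:rank}, and
\begin{equation}\label{eq:hilb}
\rank\cN_{i,j}\le\rho j+R_2(i+1).
\end{equation}
For $i_0=\rho-1$ and $j_0=R_2\rho$, the same lemma gives $\rho(j_0+1)\le(\rho'+1)j_0$, so $\rho'=\rho$. Thus there are $\Theta_1,\dots,\Theta_\rho\in\cN_{i_0,j_0}$ whose leading coefficients $\phi_l$ are independent over $\C[u,s]$. All the degrees in $u$ mentioned in Lemma~\ref{lem:rank}(1) are at most $d_0=N^{O(1)}$.

\emph{The shift.} Regard the $\phi_l$ as polynomials in $u$ with coefficients in the vector space $\C(s)\otimes_{\C[s]}\cO$. In a basis of this space, they have a nonzero $\rho\times\rho$ minor. This minor is a polynomial in $u$ over $\C(s)$ of degree at most $\rho d_0$. So it does not vanish at $u=s-i$ for some integer $0\le i\le\rho d_0$. Since $s^nt^i=t^i(s-i)^n$, the functions
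\[
f_l=\ev(t^i\phi_l)=t^i\big(\phi_l|_{u=s-i}\big),\qquad l=1,\dots,\rho,
\]
are independent over $\C[s]$. In particular $f_l=\lc\ev(t^i\Theta_l)$.

By interpolation in $u$, each $f_l$ is a sum of $d_0+1$ terms $p(s)t^i\phi_l|_{u=u_0}$ with $\deg p\le d_0$. By Lemma~\ref{lem:adm}, its dimension and pole orders are at most $N^{O(1)}$.

\emph{The relation.} Put $j_1=\rho j_0+R_2(i_0+i+1)$. The $(\rho+1)(j_1+1)$ elements $s^j\Psi$ and $s^jt^i\Theta_l$, $0\le j\le j_1$, lie in $\cN_{i_0+i,\,j_0+j_1}$. By \eqref{eq:hilb} they are dependent over $\cR$. Cramer's rule, applied to their initial coefficients, gives a nontrivial relation
\[
p_0\Psi=\sum_{l=1}^\rho p_l\,t^i\Theta_l,\qquad p_l\in\C\{\tau\}[u,s],
\]
of degree at most $N^{O(1)}$ in $(u,s)$.

Multiplication by $u-s$ is injective on $\cO[u][[\tau]]$. We may therefore assume that $u-s$ does not divide all the $p_l$. Applying $\ev$ sets $u=s$ in the coefficients, so the relation stays nontrivial. Its terms of lowest order in $\tau$ give, by \eqref{eq:ev},
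\begin{equation}\label{eq:rel}
\bar p_0(s)f=\sum_{l=1}^\rho\bar p_l(s)f_l .
\end{equation}
Here the $\bar p_l\in\C[s]$ have degree at most $N^{O(1)}$ and are not all zero. As the $f_l$ are independent, $\bar p_0\ne0$.

By \eqref{eq:ev} and Lemma~\ref{lem:adm}(1), $f$ is admissible. Its pole orders at $0,\infty$ are at most $R$, since $s$ does not increase them. At the other points of $\Sigma$, its pole order is at most that of the right side of \eqref{eq:rel}. Its dimension exceeds that of the right side by at most $\deg\bar p_0$. \qed

\section{Proof of the Theorem}

We may take $\eta$ in a unit sphere. By compactness it suffices to prove the following: any sequence of positive parameters $\lambda_\nu\to\lambda^*$ with $I\not\equiv0$ has a subsequence along which $F$ has at most $N^{O(1)}$ zeros. We pass to subsequences without further mention.

\emph{The limit function.} We norm germs at $\lambda^*$ by a Bautin ideal and reduce to arcs; compare \cite{GN}. Let $\mathfrak b$ be the ideal generated by the $c_i$ of Proposition~\ref{pr:series} and by the germs $K(h,\cdot)$, $h<0$. Choose generators $\varphi=(\varphi_1,\dots,\varphi_p)$ among these germs. Ideals of germs are closed, so $\mathfrak b$ also contains the derivatives of $K$ in $h$, and its values at nearby complex $h$.

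We use the division theorem with bounds \cite[\S6.3]{Ho}. If $\phi$ is bounded and holomorphic in a given polydisc and its germ lies in $\mathfrak b$, then $\phi=\sum q_j\varphi_j$ with holomorphic $q_j$ and $|q_j|\le B\sup|\phi|$. This holds in a smaller polydisc which, like $B$, is independent of $\phi$.

Since $F\not\equiv0$, we have $\varphi(\lambda_\nu)\ne0$. Let $F_\nu$, $K_\nu$, $c_{i,\nu}$ be the values of $F$, $K$, $c_i$ at $\lambda_\nu$, divided by $|\varphi(\lambda_\nu)|$. Then $|c_{i,\nu}|\le B^{i+1}i!$, and we may assume that
\[
c_{i,\nu}\to\bar c_i,\qquad K_\nu\to\overline K,\qquad \varphi(\lambda_\nu)/|\varphi(\lambda_\nu)|\to\beta\neq0.
\]
The second limit is locally uniform near $(-\infty,0)$. By \eqref{eq:E} and \eqref{eq:series}, in a complex neighborhood of each small $h<0$,
\[
F_\nu\to\overline F=\sum_i\bar c_i\,\frac{(-h)^{i+1/2}}{\Gamma(i+3/2)} .
\]
By \eqref{eq:var}, $\overline K=\overline F'$. Since $\beta\ne0$, at least one of $\overline F$ and $\overline K$ is nonzero. Hence both are, and so is $f=\overline K'=\overline F''$.

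Apply the curve selection lemma to the closure of the graph of the map $[\varphi_1:\dots:\varphi_p]$. It gives a holomorphic arc $\lambda(\tau)$ such that $\lc\varphi(\lambda(\tau))$ is proportional to $\beta$. Then $\lc K(h,\lambda(\tau))$ is proportional to $\overline K$. By \eqref{eq:FK} and $\ep(0)=0$, so is $\lc J(h,\lambda(\tau))$. Thus Proposition~\ref{pr:lead} applies to $f$.

Proposition~\ref{pr:zeros} now gives an integer $L=N^{O(1)}$ such that
\begin{enumerate}
\item[(a)] $\bar c_n\ne0$ for some $n\le L$;
\item[(b)] $\overline K$ has at most $L$ zeros in $(-\infty,0)$;
\item[(c)] $f$ is not $O(e^{Lh})$ as $h\to-\infty$.
\end{enumerate}

\emph{Near the turning point.} By (a) and Proposition~\ref{pr:inner}, there is a small $h_1>0$ such that $F_\nu$ has at most $C(L+1)^4$ zeros in $[-h_1,\log t_\ep]$. We choose $h_1$ so that $\overline F(-h_1)\ne0$.

\emph{Zeros of $K_\nu$.} Write the operator of Lemma~\ref{lem:poly} as $\cL=\prod_{j=1}^m(\partial_h-\alpha_j)$. We claim that for some $h_2\geq h_1$ and all large $\nu$, the function $K_\nu$ has fewer than $m$ zeros in $(-\infty,-h_2]$.

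Otherwise we may assume that $K_\nu$ has $m$ zeros which tend to $-\infty$ with $\nu$. Put $y_0=K_\nu$ and $y_j=(\partial_h-\alpha_j)y_{j-1}$. Rolle's theorem gives zeros $x_j$ of $y_j$ with $x_{m-1}\le\dots\le x_0\to-\infty$. Lemma~\ref{lem:poly} and the division theorem give $|y_m|\le Be^{(L+\kappa)h}$, uniformly in $\nu$. For large $\nu$ we have $\alpha_j\le L+\kappa/2$. So the formula
\[
y_{j-1}(h)=\int_{x_{j-1}}^he^{\alpha_j(h-x)}y_j(x)\,dx
\]
carries this bound, with a larger $B$, to each $y_j$ on $[x_j,-h_1)$. In the limit, the bounds for $y_0$ and $y_1$ contradict (c). This proves the claim.

On $[-h_2,-h_1]$ we use (b) and Hurwitz's theorem. Altogether, $K_\nu$ has at most $Z=L+(L+2)N$ zeros in $(-\infty,-h_1]$.

\emph{Zeros of $F_\nu$.} Fix a large $\nu$, and apply the argument principle to $F_\nu$ in the rectangle $x\le\Re h\le-h_1$, $|\Im h|\le\pi\ep$. The right side contributes less than $\pi$, since $\overline F(-h_1)\ne0$. By \eqref{eq:var} and Petrov's estimate, each horizontal side contributes at most $\pi(Z+1)$. The left side, when free of zeros, contributes $-\mu'(x)$, where
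\[
\mu(x)=\int_{-\pi\ep}^{\pi\ep}\log|F_\nu(x+\ii y)|\,dy .
\]
By Lemma~\ref{lem:poly}(2), $\mu(x)\le4\pi|x|+B$ for large negative $x$. So there are arbitrarily large negative $x$ at which the left side contributes at most $5\pi$. Hence $F_\nu$ has at most $Z+4$ zeros in $(-\infty,-h_1]$.

In total, $I$ has at most $C(L+1)^4+Z+5\le N^c$ zeros. \qed

\section{Concluding remarks and open problems}\label{sec:end}

One would like a bound polynomial in $\deg Q$ and $\deg\eta$ for all Darboux systems. Theorem~\ref{main} falls short of this in the following respects.
\begin{enumerate}
\item It covers a neighborhood of every commensurable exponent vector, but the bound grows with the integers $a_i^*$, and $\ep_0$ is not estimated. For incommensurable $a^*$ the fast leaves are not algebraic, and Section~\ref{sec:zeros} does not apply.
\item Uniformity in the coefficients of the $P_i$ is proved only outside a proper algebraic subset. On that subset the bound holds for each fixed collection of polynomials. If the coefficients vary as well, points of $\Sigma$ may collide, and the proof of Lemma~\ref{lem:adm} no longer controls the pole orders.
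\item Nests with several turning points, and the other configurations listed at the end of \cite{BMN}, are not treated. Our proof uses the vanishing of the figure eight cycle at $p_0$, through \eqref{eq:exp}.
\end{enumerate}
The constant $c$ can be computed from the proof. It is large, and we have not tried to optimize it.

\begin{thebibliography}{99}

\bibitem{BN} S.~Benditkis, D.~Novikov, \emph{On the number of zeros of Melnikov functions}, arXiv:1007.0672.

\bibitem{BNY} G.~Binyamini, D.~Novikov, S.~Yakovenko, \emph{On the number of zeros of Abelian integrals}, Invent. Math. \textbf{181} (2010), 227--289.

\bibitem{BlM} P.~E.~Blanksby, H.~L.~Montgomery, \emph{Algebraic integers near the unit circle}, Acta Arith. \textbf{18} (1971), 355--369.

\bibitem{BG} M.~Bobie\'nski, L.~Gavrilov, \emph{Finite cyclicity of slow-fast Darboux systems with a two-saddle loop}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4205--4219.

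\bibitem{BM} M.~Bobie\'nski, P.~Marde\v{s}i\'c, \emph{Pseudo-Abelian integrals along Darboux cycles}, Proc. London Math. Soc. \textbf{97} (2008), 669--688.

\bibitem{BMN0} M.~Bobie\'nski, P.~Marde\v{s}i\'c, D.~Novikov, \emph{Pseudo-Abelian integrals: unfolding generic exponential case}, arXiv:0903.2673.

\bibitem{BMN} M.~Bobie\'nski, P.~Marde\v{s}i\'c, D.~Novikov, \emph{Pseudo-Abelian integrals on slow-fast Darboux systems}, Ann. Inst. Fourier \textbf{63} (2013), 417--430; arXiv:1007.2001.

\bibitem{Br} A.~Braghtha, \emph{Darboux integrable system with a triple point and pseudo-Abelian integrals}, arXiv:1611.04533.

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DLS} G.~Dong, C.~Liu, Y.~Sun, \emph{A polynomial bound for the zeros of Abelian integrals}, arXiv:2612.22725.

\bibitem{GN} L.~Gavrilov, D.~Novikov, \emph{On the finite cyclicity of open period annuli}, Duke Math. J. \textbf{152} (2010), 1--26.

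\bibitem{Ho} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Hu} R.~Huzak, \emph{Finite cyclicity of the contact point in slow-fast integrable systems of Darboux type}, Electron. J. Differential Equations \textbf{2020}, No.~90, 1--15.

\bibitem{KY} A.~Khovanskii, S.~Yakovenko, \emph{Generalized Rolle theorem in $\R^n$ and $\C$}, J. Dynam. Control Systems \textbf{2} (1996), 103--123.

\bibitem{N} D.~Novikov, \emph{On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems}, Geom. Funct. Anal. \textbf{18} (2009), 1750--1773.

\bibitem{OAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, September 2026, github.com/openai/math.

\bibitem{RY} M.~Roitman, S.~Yakovenko, \emph{On the number of zeros of analytic functions in a neighborhood of a Fuchsian singular point with real spectrum}, Math. Res. Lett. \textbf{3} (1996), 359--371.

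\end{thebibliography}

\end{document}
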